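\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\boldsymbol{\chi}}
\newcommand{\bI}{\mathbf{I}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title{Smooth reduced order models of the Navier--Stokes equations:\\ a global obstruction and generic local dynamics}
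\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model reduction by spectral submanifolds rests on two expectations. Transitions between flow states should be carried by a smooth manifold of finite dimension, and the dynamics on such a manifold should resemble those of a typical ordinary differential equation. We examine both for the Navier--Stokes equations in two and three dimensions, with the time-independent body force as the only parameter. The first expectation fails. For a generic force, every orbit that runs from a steady or periodic flow to a steady flow excites all but finitely many stable modes of its limit. Its closure lies in no finite-dimensional $C^\infty$ submanifold of the phase space, invariant or not, so that one such orbit rules out a smooth inertial manifold. The second expectation holds in every codimension: we prove a jet transversality theorem for the reduced dynamics at steady states and periodic orbits. In particular, for a generic force and at all Reynolds numbers, every local bifurcation of these states is a nondegenerate fold, Hopf, period-doubling or Neimark--Sacker bifurcation. Both results come from the response of a flow to rapidly oscillating steady forces.
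\end{abstract}

\section{Introduction}

An exact reduced order model of a fluid flow is a finite system of ordinary differential equations carried by an invariant manifold. Near steady states and periodic orbits such manifolds are available. Buza \cite{Buza} constructed $C^1$ spectral submanifolds of the Navier--Stokes equations and approximated them by the parameterization method \cite{CFL}. That method computes Taylor expansions, and so aims at the smoothest invariant manifold tangent to a given spectral subspace \cite{HP}. Its use in fluid mechanics relies on two expectations that go beyond local existence.

The first is global. A smooth manifold of moderate dimension is expected to contain the orbits that connect one flow state to another. In \cite[Section 6.1]{Buza}, for instance, an edge state is sought on the smoothest slow manifold of the laminar flow. The strongest form of this expectation is an inertial manifold containing the whole attractor \cite{FST}. Whether the Navier--Stokes equations have one is a long-standing question; see \cite{KZ1} for its history. Counterexamples are known for other parabolic equations \cite{MSS,Rom,EKZ}, and resonances are known to limit the smoothness of inertial manifolds in abstract examples \cite{CLS,KZ2}. Haller et al.\ \cite{HKLA} observed that transitions in a shear flow are better described by manifolds of finite smoothness. All these obstructions for model equations exploit the freedom to design a nonlinearity.

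The second expectation is local. Since Hopf \cite{Hopf} and Ruelle and Takens \cite{RT}, the onset of turbulence has been described through the generic bifurcations of vector fields \cite{Sot,Kuz}. Nonresonance and nondegeneracy hypotheses of the same kind underlie the computation of spectral submanifolds \cite{Buza,King}. Yet the Navier--Stokes equations are not an arbitrary vector field. Foias and Temam \cite{FT} proved that steady states are nondegenerate for a generic force, and Saut and Temam \cite{ST} obtained analogous results for boundary data. The Stokes spectrum is nonresonant in a generic three-dimensional domain \cite{CKL}. Individual periodic and connecting orbits can now be validated by computer \cite{Cad}. For scalar parabolic equations, generic transversality of connecting orbits was obtained in \cite{BJR} by perturbing the nonlinearity.

In this paper the nonlinearity is never modified, and only the steady force varies. The exceptional forces in our results lie on countably many analytic hypersurfaces. We show that the first expectation is generically false: the closure of a connecting orbit that ends at a steady state is contained in no finite-dimensional $C^\infty$ manifold. We also bound from below the dimension of any $C^k$ manifold that contains it. The second expectation is true without restriction on the codimension. A degeneracy of codimension $q$ in the jet of the reduced dynamics occurs only on a set of forces of codimension at least $q$. Theorem \ref{thm:summary} collects the statements. We do not decide whether Lipschitz or $C^1$ inertial manifolds always exist.

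The common difficulty is that a steady force acts in the same way at every point of an orbit. Its first-order effect is the time integral of an adjoint solution, and this integral may well vanish. We show that it cannot vanish along a whole family of forces of finite codimension. Differentiating the identity in the direction of an oscillating force produces new identities, weighted by polynomials in the velocity. By iteration we obtain enough weights to isolate a single instant of time. This iteration is akin to the saturation method of Agrachev and Sarychev \cite{AS}, and we simplify it by using complex null frequencies, as in \cite{SU}. The observation of an orbit at a single point is modelled on \cite{BJR}, and the asymptotic expansions are those of Foias and Saut \cite{FS}.

Section \ref{sec:prelim} fixes the setting. Section \ref{sec:probe} analyses oscillating forces, and Section \ref{sec:sep} shows that the resulting weights separate the points of an orbit. The transversality theorem is proved in Section \ref{sec:local} and the obstruction in Section \ref{sec:global}. Section \ref{sec:disc} discusses the scope of the results, and an appendix contains two auxiliary proofs.

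\section{Preliminaries}\label{sec:prelim}

Let $d=2$ or $3$. The domain $\Omega$ is either a bounded connected subset of $\R^d$ with $C^\infty$ boundary and no-slip conditions, or a flat torus, on which velocities have zero mean. On the torus, ``polynomial'' means trigonometric polynomial. Let $H$ and $V$ be the usual spaces of solenoidal $L^2$ and $H^1$ fields, $P_L$ the orthogonal projection onto $H$, $A=-P_L\Delta$, and $B(v,w)=P_L(v\cdot\nabla w)$. In viscous units the equations read
\begin{equation}\label{eq:NS}
\dot u=\mathcal X_f(u):=-Au-B(u,u)+P_Lf,\qquad f\in X:=L^2(\Omega,\R^d).
\end{equation}
A force $f$ at Reynolds number $Re$ becomes $sf$ in these units, with $s=Re^2$. The linearization and its adjoint are
\[
L_u\phi=-A\phi-B(u,\phi)-B(\phi,u),\qquad L_u^*\psi=-A\psi+P_L[(S\psi)u],\qquad S\psi:=\nabla\psi+\nabla\psi^T.
\]
All pairings and dot products are extended bilinearly to complex fields. An \emph{adjoint solution} solves $-\dot\psi=L_u^*\psi$. By Korn's inequality, $S\psi=0$ implies $\psi=0$.

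We use three standard facts.
\begin{enumerate}
\item[(F1)] The local semiflow $\varphi_t^f(v)$ on $V$ is real analytic in $(t,v,f)$ for $t>0$, and its derivatives in $v$ are compact \cite[Section 3.4]{Henry}.
\item[(F2)] If $f$ is smooth, solutions defined on $\R$ are smooth on $\R\times\overline\Omega$. Suppose that $\dot v=L_uv+F$ or $-\dot v=L_u^*v+F$. Then each space-time derivative of $v$ at time $t$ is bounded in terms of $\|v\|_{V^*}$ and finitely many derivatives of $F$ on $[t-1,t+1]$. The constants are uniform in $t$ if $u$ is bounded in $V$. This is parabolic regularity for the Stokes system; see \cite{Temam}.
\item[(F3)] At a steady state $U$, the operator $L_U$ has compact resolvent and infinitely many eigenvalues, whose real parts tend to $-\infty$ \cite{Yud89}.
\end{enumerate}
For smooth forces, (F2) upgrades bounds and differentiability in $f$ from weak norms to all space-time derivatives. We do this without further comment.

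\begin{lemma}\label{lem:analytic}
If $f$ is a polynomial, every solution $u$ of \eqref{eq:NS} on $\R$, and every solution of $\dot\phi=L_u\phi$ on $\R$, is real analytic on $\R\times\Omega$.
\end{lemma}

The proof, which follows Masuda \cite{Masuda}, is recalled in the appendix.

\subsection{Exceptional sets of forces}

\begin{definition}
A subset of $X$ has \emph{codimension at least $q$} if it is covered by countably many real analytic submanifolds of codimension at least $q$. It has \emph{infinite codimension} if this holds for every $q$. A property holds for a \emph{generic} force if it fails only on a set of codimension at least one.
\end{definition}

An analytic hypersurface is locally a graph in some smooth direction. Hence the exceptional set of a generic property is meagre in $X$, and its intersection with $C^\infty(\overline\Omega,\R^d)$ is meagre in $C^\infty(\overline\Omega,\R^d)$. The next lemma, also proved in the appendix, takes the place of the Sard--Smale theorem.

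\begin{lemma}\label{lem:select}
Let $E,E'$ be separable Hilbert spaces and let $\cF(f,z)\in E'$ be analytic on an open subset of $X\times E$. Let $Z$ be relatively open in $\cF^{-1}(0)$, and suppose that $D_z\cF$ has finite-dimensional kernel and closed range at each point of $Z$. For each $q\ge1$, either the projection of $Z$ to $X$ has codimension at least $q$, or there is an analytic section $f\mapsto(f,z(f))\in Z$ over a nonempty analytic submanifold of $X$ of codimension less than $q$.
\end{lemma}

The hypothesis on $D_z\cF$ holds for block triangular systems with Fredholm diagonal blocks. It survives the addition of further equations and of finitely many scalar unknowns. All systems below are of this form.

\subsection{Reduced models}

Fix $r,k\ge1$. Let $\fA=\R[\theta_1,\dots,\theta_r]/\fm^{k+1}$ be the algebra of $k$-jets of functions at $0\in\R^r$, where $\fm$ is the ideal generated by the $\theta_i$. Smooth functions of $\fA$-valued arguments are defined by Taylor's formula. Let $\mathcal J$ be the space of $k$-jets of maps $(\R^r,0)\to(\R^r,0)$.

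\begin{definition}
A \emph{steady model} is a pair $(K,R)\in(\fA\otimes\dom A)\times\mathcal J$, with $DK(0)$ injective, such that
\begin{equation}\label{eq:steady}
\cF:=\mathcal X_f(K)-DK[R]=0 .
\end{equation}
A \emph{periodic model} is a triple $(K,\tau,R)\in(\fA\otimes V)\times\fA\times\mathcal J$, with $DR(0)$ invertible, such that
\begin{equation}\label{eq:periodic}
\cF:=\varphi^f_\tau(K)-K\circ R=0 .
\end{equation}
Here $K(0)$ must lie on a periodic orbit of minimal period $\tau(0)>0$, and the vectors $\mathcal X_f(K(0))$ and $\partial_{\theta_i}K(0)$, $1\le i\le r$, must be linearly independent. In either case $R$ is the \emph{reduced dynamics}. The model is \emph{regular} if $D_{(K,f)}\cF$ is onto.
\end{definition}

Equation \eqref{eq:steady} is the invariance equation of \cite{Buza}, truncated at order $k$. Equation \eqref{eq:periodic} is its counterpart for the Poincar\'e map, with return time $\tau$. The $k$-jet of a $C^k$ spectral submanifold, for instance of a center manifold, gives a model. In both cases $D_K\cF$ is Fredholm of index zero. The side conditions are relatively open in $\cF^{-1}(0)$.

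\section{Rapidly oscillating forces}\label{sec:probe}

\subsection{Families of solutions}

The dual space $\fA^*$ is an $\fA$-module, and each $y\in\fA^*$ has a value $y(1)$ at the unit. Thus \eqref{eq:NS} makes sense for $\fA$-valued $u$, and the adjoint equation for complex $\fA^*$-valued $\psi$. Both are triangular systems, to which (F2) applies. We write $u^0$ for the value of $u$ at $\theta=0$, and we also allow $\fA=\R$.

A \emph{family} is parameterized by $f$ in an open ball $\cO\subset X$. It consists of a force $\tilde f$, an $\fA$-valued solution $u_f$ for this force, and an $\fA^*$-valued adjoint solution $\psi_f$. Both solutions are defined for all $t\in\R$. All three depend analytically on $f$, locally uniformly in time, and $\tilde f-f$ lies in a fixed finite-dimensional space of polynomials. A family also carries a time integral $\bI_f$ of one of two types.

\begin{enumerate}
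\item[(a)] $\bI_fF=\int_0^{\tau_f}F\,dt$, where $\tau_f\in\fA$ is analytic in $f$ and $\tau_f(0)>0$. The upper limit is interpreted by Taylor's formula.
\item[(b)] $\fA=\R$, and there are $\beta,\gamma>0$ with the following properties, locally uniformly in $f$. For $t\le0$, the solution $u_f$ is bounded, $\partial_fu_f=O(1+|t|)$, and $\psi_f,\partial_f\psi_f=O(e^{-\gamma|t|})$. For $t\ge0$ there are finite expansions
\begin{equation}\label{eq:exp}
u_f=\sum_mu_me^{(m\cdot\lambda)t}+O(e^{-\beta t}),\qquad
\psi_f=\sum_{m,l}\psi_{l,m}e^{(m\cdot\lambda-\nu_l)t}+O(e^{-\gamma t}).
\end{equation}
Here $m$ runs over multi-indices, including $0$. The coefficients and exponents are analytic in $f$, and the remainder bounds may be differentiated in $f$. The finitely many numbers $\lambda_j,\nu_l$ have negative real parts, $\beta\ge\gamma+\max_l|\re\nu_l|$, and $m\cdot\lambda\ne\nu_l$ for all $m,l$. We let $\bI_fF$ be the constant term in the expansion of $\int_{-\infty}^tF$ as $t\to+\infty$.
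\end{enumerate}

Let $P$ be a polynomial in the space-time derivatives of $u$ and $\psi$, with constant complex coefficients and linear in $\psi$. In case (b), $P(u_f,\psi_f)$ and its $f$-derivative are, up to $O(e^{-\gamma t/2})$, combinations of $e^{\sigma t}$ and $te^{\sigma t}$. The exponents $\sigma$ belong to a finite set that does not contain $0$. So $\bI_f$ applies to them, and it commutes with $\partial_f$. For smooth $f$ we put
\[
\Lambda_f(P)(x)=\big[\bI_fP(u_f,\psi_f)(\cdot,x)\big](1),\qquad
\cI=\{P:\ \Lambda_f(P)\equiv0\text{ for all smooth }f\in\cO\}.
\]
The vector space $\cI$ is closed under differentiation in $x$.

A \emph{frame} is an orthonormal pair $(e_1,e_2)$ in $\R^d$, completed by $e_3$ if $d=3$. It determines a null vector $\be=e_1-ie_2$, and we write
\[
\partial=\tfrac12\be\cdot\nabla,\quad\bar\partial=\tfrac12\bar\be\cdot\nabla,\quad
w=\tfrac14u\cdot\be,\quad\zeta=\partial(\psi\cdot\be)=\tfrac14\be\cdot(S\psi)\be,\quad w_j=\partial^jw,\quad\zeta_j=\partial^j\zeta .
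\]
For another field $v$ in place of $u$ we write $w_j[v]$. A trace-free symmetric matrix $S$ with $\be\cdot S\be=0$ for all frames is zero. The aim of this section is the following result.

\begin{proposition}\label{prop:key}
If the components of $\psi$ belong to $\cI$, then for every frame $\zeta P\in\cI$, where $P$ is any polynomial in the components of $u$ and in $w_1,w_2,\dots$.
\end{proposition}

\subsection{The formal response}

Fix a frame and a nonzero wave vector $\xi$ in its plane. Put $\kappa=\frac i2\xi\cdot\be$ and $\mu=\frac i2\xi\cdot\bar\be$, so that $4\kappa\mu=-|\xi|^2$. On the amplitude of a wave $e^{i\xi\cdot x}$, the operators $\partial$ and $\bar\partial$ act as $\sD=\kappa+\partial$ and $\bar\sD=\mu+\bar\partial$. For a vector $v$ let $v_-=v\cdot\be$ and $v_+=v\cdot\bar\be$. Then, omitting $v_3$ and $\partial_3$ if $d=2$,
\[
\operatorname{div}v=\sD v_++\bar\sD v_-+\partial_3v_3,\qquad\Delta=4\sD\bar\sD+\partial_3^2,\qquad u\cdot\nabla=u_+\sD+u_-\bar\sD+u_3\partial_3 .
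\]
We work with formal series of homogeneous Laurent polynomials in $(\kappa,\mu)$, of degrees decreasing to $-\infty$. On these $\Delta$ is invertible, and the Stokes solution operator $\mathcal G=(-\Delta)^{-1}(1-\nabla\Delta^{-1}\operatorname{div})$ lowers the degree by two.

Let $b$ be the vector with $b_+=16\mu^2$, $b_-=-16\kappa\mu$ and $b_3=0$. Iteration gives unique series $\ba$ and $\bc$ with
\begin{equation}\label{eq:formal}
\begin{aligned}
\ba&=\mathcal G\big[b-\partial_t\ba-u\cdot\nabla\ba-\ba\cdot\nabla u\big],\\
\bc&=\mathcal G\big[\partial_t\bc+u\cdot\nabla\bc-(\nabla u)^T\bc+(S\psi)\ba\big],
\end{aligned}
\end{equation}
where $((\nabla u)^Tv)_i=\sum_jv_j\partial_iu_j$. Since $(Sv)u=u\cdot\nabla v-(\nabla u)^Tv+\nabla(u\cdot v)$, these are the formal responses of $u$ and $\psi$ to the force $be^{i\xi\cdot x}$. Their coefficients are differential polynomials in $u$ and $\psi$. Define a derivation by
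\[
\cD P=e^{-i\xi\cdot x}\big(D_uP[e^{i\xi\cdot x}\ba]+D_\psi P[e^{i\xi\cdot x}\bc]\big).
\]
We say that a series is $O(\mu^j)$ if it contains no power of $\mu$ above the $j$-th.

\begin{lemma}\label{lem:formal}
Let $h$ and $Y$ be the series in $\kappa^{-1}$ that solve
\begin{equation}\label{eq:null}
(\sD-w)\sD h=\kappa,\qquad\sD(\sD+w)Y=\zeta h .
\end{equation}
Then
\[
\ba=-2\mu h\,\be+O(1),\qquad\bc=-\tfrac12\mu Y\be+O(1),\qquad\cD w=\sD h+O(\mu^{-1}),\qquad\cD\zeta=\sD^2Y+O(\mu^{-1}).
\]
\end{lemma}

\begin{proof}
Call $v$ admissible if $v_+=O(\mu)$ and $v_-,v_3=O(1)$. The divergence of an admissible vector is $O(\mu)$, the operator $\Delta^{-1}$ gains a factor $\mu^{-1}$, and the gradient of an $O(1)$ scalar is admissible. So $\mathcal G$ maps $\mu$ times an admissible vector to an admissible vector. By iteration in \eqref{eq:formal}, $\ba$ and $\bc$ are admissible.

Let $v$ be admissible and solenoidal, with $v_+=\mu v^\sharp+O(1)$ and $v^\sharp$ independent of $\mu$. Then $v=\frac12\mu v^\sharp\be+O(1)$ and $v_-=-\sD v^\sharp+O(\mu^{-1})$. The planar curl $F\mapsto\sD F_+-\bar\sD F_-$ annihilates gradients. Its $\mu^2$-coefficient on the relevant terms is as follows:
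\[
\begin{array}{c|c|c|c|c|c}
\partial_tv&-\Delta v&u\cdot\nabla v&v\cdot\nabla u\ \text{ and }\ (\nabla u)^Tv&(S\psi)v&b\\\hline
0&-8\sD^2v^\sharp&4\sD(wv^\sharp)+4w\sD v^\sharp&-4w_1v^\sharp&-2\zeta v^\sharp&32\kappa
\end{array}
\]
Apply $-\Delta$ and then the planar curl to \eqref{eq:formal}. With $\ba^\sharp=-4h$ and $\bc^\sharp=-Y$, this gives \eqref{eq:null}. Finally, $\cD w=\ba_-/4$ and $\cD\zeta=\sD\bc_-$.
\end{proof}

Write $h=\sum_{j\ge0}h_j\kappa^{-1-j}$. Solving \eqref{eq:null} term by term gives $h_0=1$, $h_1=w$, $h_2=w^2-2w_1$, and in general
\begin{equation}\label{eq:hj}
h_j=(-1)^{j-1}j\,w_{j-1}+(\text{a polynomial in }w_0,\dots,w_{j-2}),\qquad j\ge1 .
\end{equation}
It also gives
\begin{equation}\label{eq:series}
\begin{aligned}
\sD h&=1+w\kappa^{-1}+(w^2-w_1)\kappa^{-2}+\cdots,\\
Y&=\zeta\kappa^{-3}-2\zeta_1\kappa^{-4}+(\zeta w^2-3\zeta w_1+\zeta_1w+3\zeta_2)\kappa^{-5}+\cdots,\\
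\sD^2Y&=\zeta\kappa^{-1}+(\zeta w^2-3\zeta w_1+\zeta_1w)\kappa^{-3}+\cdots .
\end{aligned}
\end{equation}

\subsection{The true response}

Fix a smooth $f\in\cO$ and a cutoff $\vartheta\in C_c^\infty(\Omega)$ that is supported in a ball and equals one on a smaller ball $\Omega'$. Let $\partial_g$ be the derivative with respect to $f$ in the direction $g=\vartheta be^{i\xi\cdot x}$, extended complex linearly. A subscript $N$ on a series denotes its truncation to degrees at least $-N$.

\begin{lemma}\label{lem:true}
For each $\ell$, all large $N$ and $|\xi|\ge1$, we have on $\Omega'$
\[
\partial_gu=e^{i\xi\cdot x}\ba_N+\rho,\qquad\partial_g\psi=e^{i\xi\cdot x}\bc_N+\rho' .
\]
The space-time derivatives of $\rho$ and $\rho'$ of order at most $\ell$ are $O(|\xi|^2)$, locally uniformly in $t$. In case (b) they are bounded by $C|\xi|^2(1+|t|)$ and $C|\xi|^2(1+|t|)\varpi(t)$ respectively, where $\varpi(t)=e^{-\gamma|t|}$ for $t\le0$ and $\varpi(t)=e^{\beta t}$ for $t\ge0$.
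\end{lemma}

\begin{proof}
The true variations solve
\[
(\partial_t-L_u)\partial_gu=P_L(g+g'),\qquad(-\partial_t-L_u^*)\partial_g\psi=P_L[(S\psi)\partial_gu],
\]
where $g'$ lies in a fixed finite-dimensional space of polynomials and has norm $O(|\xi|^2)$. Solve \eqref{eq:formal} with $\vartheta b$ in place of $b$. The resulting series are supported in the support of $\vartheta$, and they agree with $\ba$ and $\bc$ on $\Omega'$. Each is formally solenoidal, hence is the curl of the series obtained by applying $\curl(-\Delta)^{-1}$ to it. Truncate these potentials, multiply by $e^{i\xi\cdot x}$ and take the curl. We obtain compactly supported solenoidal fields that solve the two equations, with $g'$ omitted, up to errors whose derivatives of any prescribed order are bounded by any prescribed negative power of $|\xi|$ when $N$ is large. In case (b) the second error carries the factor $\varpi(t)$.

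The differences between the true variations and these fields satisfy the asserted bounds in $V^*$, by the definition of a family and because $\|g\|_X=O(|\xi|^2)$. The first difference solves the linearized equation with source $P_Lg'$ plus a small error, so (F2) bounds its derivatives. The second solves the adjoint equation with source $P_L[(S\psi)\rho]$ plus a small error, so (F2) applies again.
\end{proof}

\begin{lemma}\label{lem:closure}
If $P\in\cI$, then the coefficient of each monomial $\kappa^i\mu^j$ in $\cD P$ belongs to $\cI$.
\end{lemma}

\begin{proof}
Multiply the identity $\partial_g\Lambda_f(P)=0$ by $e^{-i\xi\cdot x}\vartheta_1(x)$, with $\vartheta_1\in C_c^\infty(\Omega')$, and integrate over $\Omega$. In case (a), the terms that contain $\rho$, $\rho'$ or $\partial_g\tau_f$ have $x$-derivatives of size $O(|\xi|^2)$ up to an order as high as we please. After integration by parts they are smaller than any prescribed power of $|\xi|$. Therefore the asymptotic series $\int\vartheta_1\Lambda_f(\cD P)\,dx$ vanishes along every ray in $\xi$. Each homogeneous term is a Laurent polynomial in $(\kappa,\mu)$ that vanishes when $\mu=-\bar\kappa$, so its coefficients vanish. Since $f$, $\Omega'$ and $\vartheta_1$ are arbitrary, the claim follows.

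In case (b), choose a smooth complex function $\varrho$, equal to $1$ for $t\le0$ and to $0$ for $t\ge1$, such that $\int\varrho'(t)t^je^{\sigma t}dt=0$ for $j=0,1$ and for the finitely many exponents $\sigma$ that occur. This is possible because they are nonzero. For $F=\partial_gP$ and for $F=(\cD P)_N$, integration by parts gives
\[
\bI_fF=\int_\R\varrho(t-T)F\,dt+O\big(|\xi|^{C}e^{-\gamma T/2}\big),
\]
where the exponent $C$ depends only on $P$. Take $T=N_1\log|\xi|$. The error is below any prescribed power of $|\xi|$ if $N_1$ is large. In the cut-off integral, the terms that contain $\rho$ or $\rho'$ have $x$-derivatives of size $O(|\xi|^{3+\beta N_1})$. This exponent does not depend on $\ell$. Choosing $\ell$ and $N$ after $N_1$, we conclude as in case (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Step 1: $\zeta w^n\in\cI$ for all $n\ge2$.}
By hypothesis $\zeta\in\cI$. By Lemma \ref{lem:closure} and \eqref{eq:series}, $\cI$ contains
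\begin{equation}\label{eq:first}
\zeta w^2-3\zeta w_1+\zeta_1w=-\tfrac12\zeta w^2-3\zeta p+\zeta_1w,\qquad p:=w_1-\tfrac12w^2 .
\end{equation}
Let $E$ be the coefficient of $\kappa^{-1}\mu^0$ in $\cD$. It is a derivation that preserves $\cI$. By Lemma \ref{lem:formal} and \eqref{eq:series},
\[
Ew=w,\qquad Ew_1=w^2,\qquad Ep=0,\qquad E\zeta=\zeta,\qquad E\zeta_1=\zeta_1 .
\]
The three terms on the right of \eqref{eq:first} are eigenvectors of $E$ with the distinct eigenvalues $3,1,2$. So each lies in $\cI$, and in particular $\zeta w^2\in\cI$. If $\zeta w^n\in\cI$ with $n\ge2$, then $\cI$ contains
\[
\partial(\zeta w^n)=\zeta_1w^n+n\zeta w^{n-1}p+\tfrac n2\zeta w^{n+1}.
\]
The eigenvalues are now $n+1$, $n$ and $n+2$. Hence $\zeta w^{n+1}\in\cI$.

\emph{Step 2: mixing two frames.}
Let primes refer to a second frame with $\be\cdot\be'\ne0$, and let $\cD$ still refer to the first. By Lemma \ref{lem:formal},
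\begin{equation}\label{eq:mixed}
\cD w'=-\tfrac12(\be\cdot\be')\mu h+O(1),\qquad\cD\zeta'=-\tfrac14(\be\cdot\be')^2\mu^2Y+O(\mu).
\end{equation}
Step 1 gives $\zeta'w'^n\in\cI$ for $n\ge2$. The coefficient of $\kappa^{-3}\mu^2$ in its image under $\cD$ is a nonzero multiple of $\zeta w'^n$. So $\zeta w'^n\in\cI$ for $n\ge2$.

\emph{Step 3: adding derivatives.}
Let $Q$ be a polynomial in $w_0,w_1,\dots$. Since $\cD\zeta$ and $\cD Q$ are $O(1)$, the coefficient of $\kappa^{-1-j}\mu$ in $\cD(\zeta Qw'^n)$ is $-\frac n2(\be\cdot\be')\zeta Qh_jw'^{n-1}$. By \eqref{eq:hj}, the $h_j$ generate all polynomials in the $w_j$, and $h_0=1$. By induction, $\zeta Qw'^n\in\cI$ for every $Q$ and every $n\ge0$.

\emph{Step 4: all components of $u$.}
If $v\in\C^d$ and $v\cdot\be\ne0$, then $v-\alpha\be$ is null for $\alpha=v\cdot v/(2v\cdot\be)$. It is therefore a multiple of some $\be'$ with $\be\cdot\be'\ne0$. So $(u\cdot v)^n$ is a polynomial in $w$ and $w'$, and $\zeta Q\,(u\cdot v)^n\in\cI$. These powers span all polynomials in $u$.
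\end{proof}

\section{Separation of states by point values}\label{sec:sep}

We now show that the weights in Proposition \ref{prop:key} distinguish different points of an orbit, and different directions tangent to a model. A \emph{connecting orbit} is a solution on $\R$, neither steady nor periodic, that converges to a steady state or periodic orbit as $t\to-\infty$ and to a steady state as $t\to+\infty$. By time analyticity it is injective and disjoint from its limit sets.

\begin{lemma}\label{lem:local}
Let the force be a polynomial, and let $u$ be an $\fA$-valued solution. Suppose that either $u^0$ has minimal period $\tau(0)$ and $\bI=\int_0^\tau$, or $u=u^0$ is a connecting orbit and $\bI=\int_\R$. For almost every $(t_0,x)$, with $t_0$ in the interval of integration, and almost every frame, there are an interval $I\ni t_0$ and a ball $\mathcal B\ni u^0(t_0,x)$ with the following properties.
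\begin{enumerate}
\item[(i)] Some component $\dot u^0_l(\cdot,x)$ has no zero on $I$.
\item[(ii)] Let $\eta(t)$ be smooth, integrable and $\fA^*$-valued. Suppose that $[\bI(\eta P)](1)=0$ for all polynomials $P$ in $u(t,x),w_1(t,x),w_2(t,x),\dots$. Then $[\int_I\eta\,\vartheta(u)Q\,dt](1)=0$ for all $\vartheta\in C_c^\infty(\mathcal B)$ and all polynomials $Q$ in the $w_j(t,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure $\mathcal C$ of the orbit of $u^0$ consists of at most three orbits $v$, which are analytic by Lemma \ref{lem:analytic}. Choose $l$ with $\dot u_l^0\not\equiv0$. For fixed $x$, the functions $v_l(\cdot,x)$ have countably many critical values. Hence, for almost every $(t_0,x)$, the number $u_l^0(t_0,x)$ is a regular value of all of them. Then (i) holds on a small interval, and the set
\[
\mathcal C'=\{v\in\mathcal C:\ v(x)=u^0(t_0,x),\ v\ne u^0(t_0)\}
\]
is countable and compact.

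We claim that, for almost every such $(t_0,x)$, no $v\in\mathcal C'$ has $Sv(x)=Su^0(t_0,x)$. The solutions of $v_l(t',x)=u_l^0(t,x)$ with $\dot v_l(t',x)\ne0$ and $v(t')\ne u^0(t)$ lie on countably many analytic graphs $t'=t'(t,x)$ over connected open sets, and we may assume that both inequalities hold along each graph. On one graph, the equations $v(t',x)=u^0(t,x)$ and $(Sv)(t',x)=Su^0(t,x)$ hold either on a null set or identically. In the second case, differentiating the first equation in $x$ gives
\[
\nabla u^0-(\nabla v)(t')=\dot v(t')\otimes\nabla_xt' .
\]
The left side has zero symmetric part and $\dot v\ne0$, so $\nabla_xt'=0$. Then $v(t')$ and $u^0(t)$ agree on an open subset of $\Omega$, and hence everywhere. This contradiction proves the claim.

Since $w_1[v]=\frac1{16}\be\cdot(Sv)\be$, for almost every frame the countable compact set $\{w_1[v](x):v\in\mathcal C'\}\subset\C$ omits $w_1[u^0(t_0)](x)$. Take a fine square grid whose lines miss this set and this point, and shrink its squares slightly. We get finitely many disjoint closed squares, such that the point is interior to the first and the set is contained in the interiors of the others. Choose $I$ so small that $w_1[u^0(t)](x)$ stays inside the first square for $t\in I$. By compactness, if $\mathcal B$ is small, then $w_1[v](x)$ is interior to one of the other squares whenever $v\in\mathcal C\setminus u^0(I)$ and $v(x)\in\overline{\mathcal B}$.

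The functional in (ii) involves finitely many derivatives of $P$ on a compact set. Polynomials in $u$ approximate $\vartheta$ there with all derivatives, so the functional annihilates $\vartheta(u)Q\,q(w_1)$ for every polynomial $q$. By Runge's theorem we can let $q$ converge to $1$ on the first square and to $0$ on the others. In the limit we obtain (ii).
\end{proof}

\begin{lemma}\label{lem:wronski}
Consider a family. Let $\phi_1,\dots,\phi_n$ be the coefficients of $\theta_1,\dots,\theta_r$ in $u_f$, possibly together with $\dot u_f^0$. Suppose that they are linearly independent at every time, for every $f$. Then there is a polynomial $f\in\cO$ such that
\[
\det\big(w_{j-1}[\phi_i](t,x)\big)_{1\le i,j\le n}\ne0
\]
for almost every $(t,x)$ and almost every frame.
\end{lemma}

\begin{proof}
Choose frames whose null vectors $\be^1,\dots,\be^d$ form a basis of $\C^d$. As $d\le3$, we have $\be^\alpha\cdot\be^{\alpha'}\ne0$ for $\alpha\ne\alpha'$. Let $\mathbf w_j^\alpha\in\C^n$ have the entries $w_j[\phi_i]$, computed in the frame $\alpha$. Let $n_\alpha(f,t,x)$ be the largest integer with $\mathbf w^\alpha_0\wedge\dots\wedge\mathbf w^\alpha_{n_\alpha-1}\ne0$. It is lower semicontinuous when $f$ is given the $C^\infty$ topology. So all $n_\alpha$ are constant near a point where $\sum_\alpha n_\alpha$ is maximal, and we can choose such a point with $f$ a polynomial.

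Near this point, let $\mathsf V_\alpha$ be the span of $\mathbf w_0^\alpha,\dots,\mathbf w^\alpha_{n_\alpha-1}$. Since
\begin{equation}\label{eq:wedge}
\mathbf w_0^\alpha\wedge\dots\wedge\mathbf w^\alpha_{n_\alpha}=0,
\end{equation}
the bundle $\mathsf V_\alpha$ is invariant under $\be^\alpha\cdot\nabla$ and contains every $\mathbf w_j^\alpha$.

Differentiate \eqref{eq:wedge} along an oscillating force in a frame $\alpha'\ne\alpha$. The response of $\phi_i$ is obtained from Lemma \ref{lem:true} by taking a coefficient in $\theta$ or a time derivative. The argument of Lemma \ref{lem:closure}, at a fixed time, shows that the formal variation of \eqref{eq:wedge} vanishes. By Lemma \ref{lem:formal}, the formal variation of $\mathbf w_j^\alpha$ is a nonzero multiple of $\mu^{j+1}\mathbf h$, plus $O(\mu^j)$. Here $\mathbf h$ has the entries $D_uh[\phi_i]$, with $h$ computed in the frame $\alpha'$. The coefficient of $\mu^{n_\alpha+1}$ therefore gives
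\[
\mathbf w_0^\alpha\wedge\dots\wedge\mathbf w^\alpha_{n_\alpha-1}\wedge\mathbf h=0 .
\]
So every coefficient of $\mathbf h$ lies in $\mathsf V_\alpha$. By \eqref{eq:hj} and induction, so does every $\mathbf w_j^{\alpha'}$.

Thus all $\mathsf V_\alpha$ coincide. The common bundle is invariant under all spatial derivatives, so it is locally independent of $x$. It contains the vectors $(\phi_i\cdot\be^\alpha)_{i}$ for every $\alpha$. If it were a proper subspace of $\C^n$, a nontrivial combination of the $\phi_i(t)$ would vanish on an open set, and hence on $\Omega$ by Lemma \ref{lem:analytic}. So $n_\alpha=n$ for all $\alpha$. The determinant is analytic in $(t,x)$ and in the frame. The set of frames is connected for $d=3$, and for $d=2$ both of its components occur among our frames. The lemma follows.
\end{proof}

\section{Generic reduced dynamics}\label{sec:local}

\begin{theorem}\label{thm:thom}
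For all $r$ and $k$, the set of forces that admit a steady or periodic model which is not regular has infinite codimension.
\end{theorem}

\begin{proof}
A model fails to be regular exactly when a nonzero functional $y$ annihilates the ranges of $D_K\cF$ and $D_f\cF$. Apply Lemma \ref{lem:select} to $\cF=0$ together with these conditions on $y$. If the theorem is false, we obtain an analytic choice of a model and of $y\ne0$ over a submanifold $\mathcal N\subset X$ of finite codimension. Choose a finite-dimensional space $X'$ of polynomials that complements the tangent space of $\mathcal N$ at one point. Each $f$ near that point has a unique nearby $\tilde f\in\mathcal N\cap(f+X')$, which is analytic in $f$. We use this $f$ as the parameter and construct a family of type (a).

\emph{Steady models.} Let $\partial_R$ be the derivation $v\mapsto Dv[R]$ of $\fA$, so that $D_K\cF=L_K-\partial_R$. Then
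\[
u(t)=e^{t\partial_R}K,\qquad\psi(t)=(e^{-t\partial_R})^*y
\]
solve \eqref{eq:NS} and the adjoint equation. Since $e^{t\partial_R}$ is an algebra automorphism, $[P(u,\psi)](1)$ is independent of $t$ for every $P$. Take $\bI=\int_0^1$. As $y$ annihilates the range of $D_f\cF$, the components of $\psi$ lie in $\cI$. Proposition \ref{prop:key} gives
\[
\zeta(t,x)\big(Q(w_0,w_1,\dots)(t,x)\big)=0
\]
for all polynomials $Q$, where $\zeta(t,x)$ is viewed as a functional on $\C\otimes\fA$. Take the force provided by Lemma \ref{lem:wronski}. For almost every $(t,x)$ and frame, the linear parts of the $w_j(t,x)$ span $\C\otimes\fm/\fm^2$, so the $w_j(t,x)$ generate $\C\otimes\fA$. Hence $\zeta=0$. It follows that $S\psi=0$ and $y=0$, a contradiction.

\emph{Periodic models.} Let $u(t)=\varphi_t(K)$. By \eqref{eq:periodic}, $u(t+\tau)=u(t)\circ R$, and this relation extends $u$ to all $t\in\R$. For $t<\tau(0)$ put $\psi(t)=D\varphi_{\tau-t}(u(t))^*y$. The condition on $D_K\cF$ says that $\psi(0)=R_*y$, where $R_*$ is the transpose of $v\mapsto v\circ R$. So $\psi$ extends to an adjoint solution on $\R$ by $\psi(t+\tau)=R_*^{-1}\psi(t)$, and $\psi(\tau)=y$. By variation of constants, the condition on $D_f\cF$ says that $[\int_0^\tau\psi\,dt](1)=0$. Thus Proposition \ref{prop:key} applies with $\bI=\int_0^\tau$.

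The fields $\dot u^0,\phi_1,\dots,\phi_r$ are independent at all multiples of the period, hence at all times. Take the force provided by Lemma \ref{lem:wronski} for these $r+1$ fields. Choose $(t_0,x)$ and a frame at which the conclusions of Lemmas \ref{lem:local} and \ref{lem:wronski} both hold. Let $\upsilon$ be the inverse function of $u_l^0(\cdot,x)|_I$, and put
\[
\omega_j(t)=w_j(t,x)-w_j[u^0]\big(\upsilon(u_l(t,x)),x\big)\in\C\otimes\fm .
\]
The linear part of $\omega_j$ is $\sum_i\theta_i\big(w_j[\phi_i]-w_j[\dot u^0]\,\phi_{i,l}/\dot u_l^0\big)$. By the choice of $(t_0,x)$, these span $\C\otimes\fm/\fm^2$ for $t$ near $t_0$. Lemma \ref{lem:local} gives
\[
\int_I\zeta\big(\vartheta(u)\,\omega^\alpha\big)\,dt=0
\]
for every monomial $\omega^\alpha$ and every $\vartheta\in C_c^\infty(\mathcal B)$.

Suppose that $\zeta$ annihilates $\fm^{n+1}$ near $t_0$, which is true for $n=k$. If $|\alpha|=n$ and $\vartheta$ has small support, we may replace $\vartheta(u)$ by $\vartheta(u^0)$ in the integral. Since $u^0(\cdot,x)$ embeds $I$, we get $\zeta(\omega^\alpha)=0$ near $t_0$. So $\zeta$ annihilates $\fm^n$ there. Descending to $n=0$ gives $\zeta(t_0,x)=0$. This holds for almost all choices of $(t_0,x)$ and frame. Hence $\psi=0$ on a period and $y=0$, a contradiction.
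\end{proof}

Call a subset of $\mathcal J$ \emph{invariant} if it is preserved by changes of the coordinates $\theta$. These act on $R$ as on a vector field in the steady case, and by conjugation in the periodic case. An invariant semialgebraic set is a finite union of invariant analytic submanifolds, as one sees by repeatedly removing its regular part.

\begin{corollary}\label{cor:count}
Let $\cW\subset\mathcal J$ be an invariant analytic submanifold of codimension $q\ge1$.
\begin{enumerate}
\item[(i)] The forces that admit a model with $R\in\cW$ form a set of codimension at least $q$.
\item[(ii)] For a generic $f$ and every $s>0$, each model for the force $sf$ with $R\in\cW$ has the following property. The derivative of $\cF$ in $K$, $\tau$, $R\in\cW$ and $s$ is onto. In particular, no such model exists if $q\ge2$.
\end{enumerate}
The variable $\tau$ is omitted in the steady case.
\end{corollary}

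\begin{proof}
Let $\mathcal T$ be the derivative of $\cF$ in $K$, $\tau$ and $R\in\cW$. In the steady case its index is $\dim\cW$. Its kernel contains the infinitesimal coordinate changes, which form a space of dimension $\dim\mathcal J$ because $DK(0)$ is injective. In the periodic case the index increases by $\dim\fA$. The kernel then also contains the infinitesimal time shifts $K\mapsto\varphi_\sigma(K)$, $\tau\mapsto\tau-\sigma+\sigma\circ R$, with $\sigma\in\fA$, and these are independent of the coordinate changes. In both cases the range of $\mathcal T$ has codimension at least $q$.

If (i) fails, Lemma \ref{lem:select} gives a section over a submanifold $\mathcal N$ of codimension less than $q$. Differentiating along the section shows that $D_f\cF$ maps $T\mathcal N$ into the range of $\mathcal T$. So $D_{(K,f)}\cF$ is not onto at any point of the section. By Baire's theorem, this contradicts Theorem \ref{thm:thom}.

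If (ii) fails, Lemma \ref{lem:select} gives a section over an open set. It includes a function $s(f)>0$ and a functional $y\ne0$ that annihilates the range of $\mathcal T$ and the vector $\partial_s\cF$. Differentiating along the section shows that $y$ annihilates the range of $D_f\cF$. So every force $s(f)f$ has a model that is not regular. The range of the derivative of $f\mapsto s(f)f$ has codimension at most one. Hence the preimage of a submanifold of codimension two is nowhere dense, and Theorem \ref{thm:thom} is contradicted again.
\end{proof}

\begin{corollary}\label{cor:bif}
The following hold for a generic force $f$.
\begin{enumerate}
\item[(i)] The eigenvalues of each steady state are simple and linearly independent over $\mathbb Q$. All steady states and periodic orbits are hyperbolic.
\item[(ii)] For every $s>0$, each nonhyperbolic steady state for the force $sf$ is a fold or a Hopf point. Each nonhyperbolic periodic orbit is a fold, a period-doubling point, or a Neimark--Sacker point without strong resonance. In every case the critical eigenvalues are simple, the leading nonlinear coefficient of the normal form is nonzero, and $s$ unfolds the bifurcation transversally.
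\end{enumerate}
\end{corollary}

\begin{proof}
Every finite-dimensional real spectral subspace gives a model with $k=1$. Matrices that have a multiple eigenvalue, satisfy a given nontrivial integer relation among their eigenvalues, or have an eigenvalue on the imaginary axis or the unit circle form invariant semialgebraic sets of positive codimension. There are countably many such sets, so Corollary \ref{cor:count}(i) gives (i).

A center manifold gives a model with $k=3$ whose linear part has its spectrum on the imaginary axis, or on the unit circle in the periodic case. For each $r$, the jets of this kind that are not of a listed nondegenerate type form an invariant semialgebraic set of codimension at least two \cite{Kuz}. They are excluded by Corollary \ref{cor:count}(ii).

For transversality, apply that corollary with $k=1$ to the hypersurface $\cW$ that defines the bifurcation. At a fold, the adjoint null vector, acting on the part of $\cF$ independent of $\theta$, annihilates the range of $\mathcal T$. So it does not annihilate $\partial_s\cF$, which is the unfolding condition. In the other cases the state and its critical eigenvalues continue smoothly in $s$. Surjectivity provides a first-order solution in which $R$ moves transversally to $\cW$. Hence the eigenvalues cross with nonzero speed.
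\end{proof}

\section{Connecting orbits and smooth manifolds}\label{sec:global}

\subsection{Modal amplitudes}

Let $U$ be a steady state whose eigenvalues are simple and linearly independent over $\mathbb Q$. Denote by $\lambda_1,\lambda_2,\dots$ those with negative real part, and by $\phi_j$ and $\phi_j^*$ the corresponding eigenvectors of $L_U$ and $L_U^*$. For multi-indices $m$ define $K_0=U$, let $K_m=\phi_j$ if $m$ is the $j$-th unit index, and otherwise solve
\begin{equation}\label{eq:hom}
(m\cdot\lambda-L_U)K_m=-\sum_{m'+m''=m,\ m',m''\ne0}B(K_{m'},K_{m''}).
\end{equation}
Let $\beta>0$ differ from all the numbers $-\re m\cdot\lambda$, and let $\mathcal M$ be the finite set of $m$ with $\re m\cdot\lambda>-\beta$. Take complex amplitudes $c=(c_j)$, conjugate for conjugate modes. Then
\[
\hat u(t;c)=\sum_{m\in\mathcal M}c^mK_me^{(m\cdot\lambda)t}
\]
solves \eqref{eq:NS} up to $O(e^{-\beta't})$ for some $\beta'>\beta$.

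\begin{lemma}[cf.\ \cite{FS}]\label{lem:FS}
If a solution $u(t)$ converges to $U$ as $t\to+\infty$, there are unique amplitudes $c_j$ such that $u(t)=\hat u(t;c)+O(e^{-\beta t})$ in $V$ for every such $\beta$.
\end{lemma}

\begin{proof}
By the stable manifold theorem, $u-U=O(e^{-2\delta t})$ for some $\delta>0$, which we take smaller than every $|\re\lambda_j|/2$. Suppose that $v=u-\hat u(\cdot;c)=O(e^{-\beta_1t})$ with $0<\beta_1<\beta$. Then $\dot v-L_Uv=O(e^{-(\beta_1+2\delta)t}+e^{-\beta't})$. By variation of constants, $v$ is a finite combination of the modes $e^{\lambda_jt}\phi_j$ with $-\beta<\re\lambda_j\le-\beta_1$, up to $O(e^{-\min(\beta_1+\delta,\beta)t})$. Absorbing this combination into $c$ changes the nonlinear terms of $\hat u$ by $O(e^{-(\beta_1+\delta)t})$. Finitely many steps reach the rate $\beta$. The exponents $m\cdot\lambda$ are distinct, so $c_j\phi_j$ is determined as the coefficient of $e^{\lambda_jt}$.
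\end{proof}

\begin{theorem}\label{thm:excite}
For a generic force, every connecting orbit from a steady state or periodic orbit $\Gamma$ to a steady state $U$ has fewer than $\dim W^u(\Gamma)$ vanishing amplitudes $c_j$.
\end{theorem}

\begin{proof}
We may restrict attention to forces that satisfy Corollary \ref{cor:bif}(i). Suppose that such a force has a connecting orbit $u$ with $c_l=0$ for all $l$ in a finite set $J$, closed under conjugation, with $|J|\ge\dim W^u(\Gamma)$. Shift time so that $u(t)$ lies in the local unstable manifold of $\Gamma$ for $t\le0$.

\emph{Step 1: an adjoint solution.}
Let $\beta_0=\max_{l\in J}|\re\lambda_l|$. Choose $\omega>0$ to the right of the spectrum of $L_U$, and choose $\beta>\beta_0+\omega$. For $l\in J$ put $\Psi_{l,0}=\phi_l^*$ and solve
\begin{equation}\label{eq:homadj}
(\lambda_l-m\cdot\lambda-L_U^*)\Psi_{l,m}=\sum_{m'+m''=m,\ m''\ne0}P_L[(S\Psi_{l,m'})K_{m''}],\qquad m\in\mathcal M\setminus\{0\}.
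\end{equation}
Then $\hat\psi_l(t)=\sum_{m\in\mathcal M}c^m\Psi_{l,m}e^{(m\cdot\lambda-\lambda_l)t}$ solves the adjoint equation along $u$ up to $O(e^{(\beta_0-\beta)t})$. Since $\|D\varphi_{n-t}(u(t))\|\le Ce^{\omega(n-t)}$ for $n\ge t\ge0$, the limit
\begin{equation}\label{eq:psil}
\psi_l(t)=\lim_{n\to\infty}D\varphi_{n-t}(u(t))^*\hat\psi_l(n)
\end{equation}
exists. It defines an adjoint solution on $\R$ with $\psi_l-\hat\psi_l=O(e^{(\beta_0-\beta)t})$ as $t\to+\infty$.

Only multi-indices supported outside $J$ contribute to $\hat u$ and $\hat\psi_l$. For these, $m\cdot\lambda-\lambda_l\ne0$. The pairing $\langle\psi_l,\dot u\rangle$ is constant in time and its expansion has no constant term, so it vanishes. Because $|J|\ge\dim W^u(\Gamma)$, some combination $\psi=\sum_{l\in J}\alpha_l\psi_l$ with $\alpha\ne0$ annihilates $T_{u(0)}W^u(\Gamma)$ at $t=0$. By the exponential dichotomy along the unstable manifold \cite[Chapters 7--8]{Henry}, $\psi$ decays exponentially as $t\to-\infty$.

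\emph{Step 2: a family of such orbits.}
For nearby forces, $U$, $\Gamma$ and the finitely many eigenvalues involved continue analytically. The finitely many nonresonance conditions used above persist. Let $\tau_f$ be the period of $\Gamma$, with $\tau_f=1$ if $\Gamma$ is steady, and let $p_f\in\Gamma$ depend analytically on $f$. An orbit in $W^u(\Gamma)$ has an asymptotic phase. So, after a time shift, each orbit as above gives a solution of the following system for $n\ge0$:
\begin{align*}
&v_n^-=p_f+x_n^-,\qquad v_n^-=\varphi_{\tau_f}(v_{n+1}^-),\\
&v_n^+=\hat u(n;c)+x_n^+,\qquad v_{n+1}^+=\varphi_1(v_n^+),\qquad v_0^+=v_0^-,\\
&y_0=\textstyle\sum_{l\in J}\alpha_l\psi_l(0),\qquad y_{n+1}=D\varphi_{\tau_f}(v_{n+1}^-)^*y_n .
\end{align*}
The unknowns are $\alpha\ne0$, the finitely many $c_j$ with $j\notin J$ that occur in $\hat u$, and the sequences $x^-\ne0$, $x^+$ and $y$. We require $e^{\gamma n}x_n^-$, $e^{\gamma n}y_n$ and $e^{\beta n}x_n^+$ to be square summable in $V$, $V^*$ and $V$ respectively, with $\gamma>0$ small. The functional $\psi_l(0)$ is defined by \eqref{eq:psil}, using the product of the maps $D\varphi_1(v_n^+)$. That limit converges locally uniformly, also for complex values of the unknowns. So the system is analytic.

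Its linearization is block triangular. Each diagonal block is a compact perturbation of a constant coefficient difference operator, built from a compact map with no spectrum on the circle fixed by the weight. These blocks are Fredholm, so Lemma \ref{lem:select} applies. By separability, countably many such systems account for all the orbits to be excluded. If the theorem is false, one of them has an analytic solution over a ball $\cO\subset X$. After decreasing $\gamma$, this gives a family of type (b) with $\tilde f=f$. Its exponents are the $\lambda_j$ with $j\notin J$, and $\nu_l=\lambda_l$ for $l\in J$. Each $u_f$ is a connecting orbit. Each $\psi_f$ is nonzero, since $\alpha_l\phi_l^*$ is the coefficient of $e^{-\lambda_lt}$ in its expansion.

\emph{Step 3: the contradiction.}
For $g\in X$ we have $\frac d{dt}\langle\psi,\partial_gu\rangle=\langle\psi,g\rangle$, and the pairing $\langle\psi,\partial_gu\rangle$ tends to zero as $t\to-\infty$. Therefore
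\[
\int_{-\infty}^T\langle\psi,g\rangle\,dt=\langle\psi(T),\partial_gu(T)\rangle .
\]
By \eqref{eq:exp} and its $f$-derivative, the right side is a combination of $e^{\sigma T}$ and $Te^{\sigma T}$ with $\sigma=m\cdot\lambda-\nu_l\ne0$, plus a decaying term. Its constant term is zero. So the components of $\psi$ belong to $\cI$, and Proposition \ref{prop:key} applies.

Take a polynomial $f\in\cO$. For large $N$, the function
\[
\eta(t)=\zeta(t,x)\,|u(t,x)-U(x)|^{2N}
\]
decays exponentially at both ends. For every polynomial $P$ in $u,w_1,w_2,\dots$, the finite part $\bI(\eta P)$ is thus an ordinary integral, and it vanishes by Proposition \ref{prop:key}. Lemma \ref{lem:local} gives $\int_I\eta\,\vartheta(u)\,dt=0$ for all $\vartheta\in C_c^\infty(\mathcal B)$. As $u(\cdot,x)$ embeds $I$, we get $\eta=0$ near $t_0$, and so $\zeta(t_0,x)=0$ by continuity. This holds for almost every $(t_0,x)$ and frame. Hence $\psi_f=0$, a contradiction.
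\end{proof}

\subsection{The obstruction}

Let $\lambda_*=\max_j\re\lambda_j<0$. Let $N_k(U)$ be the number of eigenvalues of $L_U$ with $k\lambda_*\le\re\lambda<0$. By (F3), $N_k(U)\to\infty$ as $k\to\infty$.

\begin{corollary}\label{cor:dim}
For a generic force, let $u$ be any connecting orbit from $\Gamma$ to $U$. If a finite-dimensional $C^k$ submanifold $M\subset V$, $k\ge1$, contains $U$ and contains $u(t)$ for all large $t$, then
\[
\dim M>N_k(U)-\dim W^u(\Gamma).
\]
In particular, the closure of $u$ lies in no finite-dimensional $C^\infty$ submanifold of $V$.
\end{corollary}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $T_UM$. Near $U$ the manifold is a graph, so for large $t$
\[
(1-\Pi)(u(t)-U)=G\big(\Pi(u(t)-U)\big).
\]
Here $G(z)$ is a polynomial without constant or linear terms, plus $o(|z|^k)$. Insert the expansion of Lemma \ref{lem:FS} with $\beta>k|\lambda_*|$. Up to $o(e^{k\lambda_*t})$, the right side contains only exponentials $e^{(m\cdot\lambda)t}$ with $|m|\ge2$. None of these is $e^{\lambda_jt}$. Comparing coefficients gives $(1-\Pi)c_j\phi_j=0$ whenever $\re\lambda_j\ge k\lambda_*$. So the complexification of $T_UM$ contains every such $\phi_j$ with $c_j\ne0$. Theorem \ref{thm:excite} completes the proof.
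\end{proof}

Connecting orbits are present as soon as steady states are robustly nonunique.

\begin{corollary}\label{cor:open}
Suppose that some force has two steady states, at one of which $L_U$ is invertible. Then there is a nonempty open set of forces that have a connecting orbit.
\end{corollary}

\begin{proof}
By the analytic Fredholm theorem along lines through the origin, $L_U$ is invertible for a dense set of $U\in\dom A$. Move the second steady state slightly into this set, changing the force accordingly. The first one persists. So an open set of forces has at least two steady states, and we can choose $f$ in it that satisfies Corollary \ref{cor:bif}(ii).

The steady state for $sf$ is unique when $s$ is small, and the set of steady states for $0\le s\le1$ is compact. So one of them has a zero eigenvalue, and it is a nondegenerate fold. On one side of the fold, two hyperbolic steady states are joined by an orbit in the center manifold. This configuration persists under small changes of the force.
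\end{proof}

The hypothesis holds on suitable two-dimensional tori, by the steady bifurcation of Kolmogorov flow \cite{Yud65}.

\subsection{Summary of results}

\begin{theorem}[Summary]\label{thm:summary}
Consider the Navier--Stokes equations \eqref{eq:NS} in dimension two or three, in a smooth bounded domain with no-slip conditions or on a flat torus. For all steady forces $f$ outside a countable union of analytic hypersurfaces, the following hold.
\begin{enumerate}
\item[(i)] No connecting orbit has its closure in a finite-dimensional $C^\infty$ submanifold of $V$. A $C^k$ submanifold that contains the closure of an orbit from $\Gamma$ to $U$ has dimension greater than $N_k(U)-\dim W^u(\Gamma)$.
\item[(ii)] If $d=2$ and a connecting orbit exists, the global attractor lies in no finite-dimensional $C^\infty$ submanifold. In particular there is no $C^\infty$ inertial manifold, however the equation is modified outside a neighbourhood of the attractor.
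\item[(iii)] For all amplitudes $s>0$, every local bifurcation of a steady state or periodic orbit for the force $sf$ is a nondegenerate, transversally unfolded fold, Hopf, period-doubling or Neimark--Sacker bifurcation.
\end{enumerate}
Moreover, every invariant condition of codimension $q$ on a finite jet of the reduced dynamics is met only on a set of forces of codimension at least $q$.
\end{theorem}

\begin{proof}
Parts (i) and (iii) are Corollaries \ref{cor:dim} and \ref{cor:bif}(ii). Part (ii) follows from (i), because the attractor is closed and contains every bounded solution on $\R$. The last statement is Corollary \ref{cor:count}(i).
\end{proof}

\section{Discussion}\label{sec:disc}

The results separate what a smooth reduced model can and cannot do. Locally, the hypotheses on which its computation depends are generically satisfied. By Corollary \ref{cor:bif}(i), the homological equations \eqref{eq:hom} are solvable at every order and at every steady state; their solvability before discretization was left open in \cite[Section 5.1]{Buza}. Globally, a finite-dimensional $C^\infty$ slow manifold generically contains no orbit that arrives from an edge state or from any other steady or periodic flow. This does not prevent a truncated expansion from approximating such an orbit well, particularly near a bifurcation, where the amplitudes $c_j$ of the fast modes may be very small. An exact description, however, requires either finite smoothness, as in \cite{HKLA}, or a dimension that grows with the smoothness.

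Three limitations remain. The exceptional set may contain particular forces of physical interest, notably those with a continuous symmetry. We have treated connections that end at a steady state, and not those that end at a periodic orbit or a chaotic set. Finally, the bound in Corollary \ref{cor:dim} is finite for each $k$. It therefore does not exclude inertial manifolds of finite smoothness and large dimension, and the Lipschitz case of the inertial manifold problem is not settled here.

\appendix
\section{Proofs of Lemmas \ref{lem:analytic} and \ref{lem:select}}

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
By (F1), $u$ extends holomorphically in $t=t_1+it_2$ near each real time, with values in the complexification of $V$. Read \eqref{eq:NS} as a stationary Stokes system with $\dot u$ on the right. Elliptic regularity shows that the extension is holomorphic with values in every Sobolev space. It is harmonic in $(t_1,t_2)$. So, if $\Delta'$ is the Laplacian in $(t_1,t_2,x)$ and $\omega=\curl u$, then
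\[
\Delta'u=-\curl\omega,\qquad\Delta'\omega=\partial_{t_1}\omega+u\cdot\nabla\omega-\omega\cdot\nabla u-\curl f .
\]
The stretching term is absent if $d=2$. Smooth solutions of this analytic elliptic system are analytic in the interior \cite{Morrey}. The same argument applies to $\phi(t)=D\varphi_{t-t_0}(u(t_0))\phi(t_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
By Lyapunov--Schmidt reduction and separability, we may assume that $E=\R^n$ and that $Z$ is the common zero set of a collection of analytic functions on a product of balls. We allow $X$ to be any separable Hilbert space, and we use induction on $q$ and, for fixed $q$, on $n$. The case $q=0$ is void.

If all the functions vanish identically, a constant section exists. Otherwise let $G\not\equiv0$ be one of them, and choose $z_0$ with $G(\cdot,z_0)\not\equiv0$. Let $(f,z)\in Z$.

Suppose first that $G(f,\cdot)\not\equiv0$. Then some $z$-derivative $G'$ of $G$, possibly $G$ itself, vanishes at $(f,z)$ while some $\partial_{z_j}G'$ does not. All such points lie on countably many analytic graphs that express $z_j$ in terms of $f$ and the other coordinates. On each graph the induction hypothesis for $(q,n-1)$ applies.

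Suppose next that $G(f,\cdot)\equiv0$. Then $f$ is a zero of $G(\cdot,z_0)$. The same argument, with derivatives along a countable dense set of directions, covers these zeros by countably many analytic hypersurfaces of $X$. Each is locally a Hilbert space, and the induction hypothesis for $q-1$ applies over it.

Either one of these countably many problems yields a section of the required codimension, or all their projections have codimension at least $q$ in $X$.
\end{proof}

\end{document}
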